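\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tN}{\widetilde{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Hyperfiniteness of actions on sublinearly Morse boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the action of every finitely generated group on its $\kappa$-Morse boundary is hyperfinite, for every sublinear function $\kappa$. In particular, the action on the Morse boundary is hyperfinite. This extends the theorem of Marquis and Sabok on Gromov boundaries of hyperbolic groups to all finitely generated groups.
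\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{MSC} Primary: 20F65. Secondary: 03E15, 37A20.}
\footnotetext{\textbf{Key words and phrases}: Morse boundary, sublinearly Morse boundary, hyperfiniteness, Borel equivalence relations.}}

A countable Borel equivalence relation is hyperfinite if it is an increasing union of Borel equivalence relations with finite classes. When null sets may be discarded, this is the same as amenability. When every point has to be accounted for, hyperfiniteness is much harder to prove, and Weiss's question whether it holds for all Borel actions of amenable groups is still open. The available methods rely on geometric control of the orbits, such as finite Borel asymptotic dimension \cite{CJM} or slow growth of dimension \cite{GMRS}.

Boundary actions are the main examples among non-amenable groups. Dougherty, Jackson and Kechris \cite{DJK} treated free groups, Huang, Sabok and Shinko \cite{HSS} treated cubulated hyperbolic groups, and Marquis and Sabok \cite{MS} proved that every hyperbolic group acts hyperfinitely on its Gromov boundary. Naryshkin and Vaccaro \cite{NV} gave a short proof of the last result. There are analogues for mapping class groups \cite{PS}, relatively hyperbolic groups \cite{Kar}, certain actions on trees \cite{KOSS}, and suitable Cayley graphs of acylindrically hyperbolic groups \cite{Oya}; see also \cite{KM}. Each of these theorems starts from an action on a hyperbolic space.

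The Gromov boundary also has generalizations that are defined for every finitely generated group $G$ and are invariant under quasi-isometries. One is the Morse boundary of Charney--Sultan and Cordes \cite{CS,Cor}. The larger $\kappa$-Morse boundary $\partial_\kappa G$ of Qing, Rafi and Tiozzo \cite{QR,QRT} allows errors bounded by a sublinear function $\kappa$. For suitable $\kappa$, it is large enough to model the Poisson boundaries of simple random walks on mapping class groups and relatively hyperbolic groups \cite{QRT}. It is natural to ask whether the theorem of Marquis and Sabok holds for these boundaries. We show that it does, with no assumption on the group.

\begin{thm}\label{thm:main}
For any finitely generated group $G$ and any sublinear function $\kappa$, the action of $G$ on $\partial_\kappa G$ is hyperfinite. In particular, the action of $G$ on its Morse boundary is hyperfinite.
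\end{thm}

We prove this for a single standard Borel $G$-space $\partial_*G$ that contains every $\partial_\kappa G$ (Theorem \ref{thm:general}). If $G$ is hyperbolic, all these spaces equal the Gromov boundary, so we recover \cite{MS}. The theorem also covers groups with Morse directions that are not acylindrically hyperbolic, such as the Tarski monsters of \cite{OOS}. To our knowledge, the statement is new even for the Morse boundary. It does not contain the results above on non-proper hyperbolic spaces, whose boundaries can have directions that are not sublinearly Morse in the group.

The difficulty lies in unbounded $\kappa$. The proofs in \cite{NV,Oya} use bottlenecks of bounded size, through which all geodesics to a boundary point must pass. Here the bottleneck at distance $t$ is only known to have $e^{o(t)}$ points, which is far too weak for the growth criteria of \cite{GMRS}. We compensate with a contraction estimate: joining $\lambda^{1000}$ consecutive bottlenecks into one multiplies their width by at most $\lambda$ (Proposition \ref{prop:chain}). The same estimate has the following consequence.

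\begin{cor}\label{cor:main}
Let $G$ be a finitely generated group and $\kappa$ a sublinear function. Any subgroup of $G$ that preserves a Borel probability measure on $\partial_\kappa G$ is amenable. In particular, all point stabilizers are amenable.
\end{cor}

Section \ref{sec:prelim} collects tools from descriptive set theory and the facts we need about $\partial_\kappa G$. Section \ref{sec:rays} defines $\partial_*G$ and proves the contraction estimate. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Corollary \ref{cor:main} in Section \ref{sec:appl}.

\section{Preliminary}\label{sec:prelim}

\subsection{Descriptive set theory}

\begin{defn}
An equivalence relation is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. An action is \emph{hyperfinite} if its orbit equivalence relation is.
\end{defn}

We use the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec} without comment. A Borel graph of bounded degree has a Borel proper coloring with finitely many colors \cite{KST}. Balls and neighborhoods, written $B(x,r)$ and $B(A,r)$, are closed.

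\begin{prop}[{cf. \cite[Proposition 1.3]{JKL}}]\label{prop:JKL}
Let $E$ be a countable Borel equivalence relation on a standard Borel space $X$. If $X$ is a countable union of Borel sets on each of which $E$ is hyperfinite, then $E$ is hyperfinite.
\end{prop}

The next two lemmas are Borel versions of standard arguments. The first is the semi-kernel construction of Chv\'atal and Lov\'asz \cite{CL}; compare \cite{CJM}.

\begin{lem}\label{lem:marker}
Let $F\colon Y\to Y$ be a bounded-to-one Borel map and $\ell\ge1$. There is a Borel set $M\subset Y$ such that for every $y\in Y$, the set $\{F^i(y)\mid 0\le i\le 2\ell\}$ meets $M$, and the set $\{F^i(y)\mid 0\le i\le \ell\}$ contains at most one point of $M$.
\end{lem}

\begin{proof}
Write $y\to y'$ if $y'\ne y$ and $y'=F^i(y)$ for some $i\le\ell$. This graph has bounded degree, so we can fix a finite Borel proper coloring. Go through the colors in increasing order, and put $y$ in $M'$ if no out-neighbor of $y$ is in $M'$ yet. Arrows within $M'$ increase the color. Next go through the colors in decreasing order, and put $y\in M'$ in $M$ if no out-neighbor of $y$ is in $M$ yet. There are no arrows within $M$, and every point leads to $M$ by at most two arrows.
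\end{proof}

The second is ball carving \cite{AP,LS}.

\begin{lem}\label{lem:carving}
Let $c\ge1$ be an integer and $\HH$ a Borel graph on $Y$ in which every ball of radius $4c^2$ has fewer than $2^c$ points. There is a Borel map $Q\colon Y\to Y$ that moves points by at most $2c$ and takes at most $c$ values on each ball of radius $1$.
\end{lem}

\begin{proof}
Fix a finite Borel coloring in which distinct points at distance at most $4c$ have different colors. We define $Q$ in $c$ rounds. Let $W$ be the set on which $Q$ is undefined at the start of a round, and put $V=W$. Treat the colors in turn. For each $y\in V$ of the current color, take the least $i\in\{0,\dots,c-1\}$ with
\[
|V\cap B(y,2i+2)|\le 2|V\cap B(y,2i)|,
\]
which exists by the bound on balls. Call $V\cap B(y,2i)$ a cluster, set $Q=y$ on it, and remove $B(y,2i+2)$ from $V$. At the end of the round $V$ is empty. Clusters of the same round are at distance at least $3$, so a ball of radius $1$ meets at most one of them.

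Let $W'\subset W$ be the set on which $Q$ is still undefined. The points of $W'$ removed by $y$ are no more numerous than the points of its cluster, and are within $4c$ of all of them. Thus $|W'\cap B(x,R)|\le|(W\setminus W')\cap B(x,R+4c)|$ for all $x$ and $R$, and hence
\[
2|W'\cap B(x,R)|\le |W\cap B(x,R+4c)|.
\]
If $Q(x)$ were undefined after $c$ rounds, we would get $2^c\le |B(x,4c^2)|$.
\end{proof}

\subsection{A criterion for hyperfiniteness}

Greb\'ik, Marks, Rozho\v{n} and Shinko \cite{GMRS}, extending \cite{CJM}, showed that sufficiently slow growth of Borel dimension implies hyperfiniteness. Proposition \ref{prop:criterion} is a version of their principle. We give a direct proof of the form we need.

\begin{prop}\label{prop:criterion}
Let $\G_0\subset\G_1\subset\cdots$ be locally finite Borel graphs on a standard Borel space $\Omega$, with path metrics $d_j$ and balls $B_j$. Suppose that for each $j\ge1$ we have positive integers $k_j,m_j$ and a Borel equivalence relation $P_j$ such that
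\begin{itemize}
\item[(1)] $d_{j-1}(x,y)\le k_j$ implies $d_j(x,y)\le1$;
\item[(2)] every ball $B_{j-1}(x,k_j)$ meets at most $m_j$ classes of $P_j$;
\item[(3)] every class of $P_j$ has $d_j$-diameter at most $1$;
\item[(4)] $k_j\ge 7m_{j+1}+6$.
\end{itemize}
Then the equivalence relation generated by $\bigcup_j\G_j$ is hyperfinite.
\end{prop}

\begin{proof}
A \emph{seed of level $N$} is a class of $P_N$ labeled by $N$. Order the seeds in a Borel way, with lower levels first. For each seed $A$ of level $N$, we define finite sets
\[
A=A_{N+1}\subset A_N\subset\cdots\subset A_1.
\]
Suppose that $j\le N$ and that $A_{j+1}$ is defined. Call $A$ \emph{active} at a $P_j$-class $U$ if $A_{j+1}$ meets $U$ but does not contain $B_j(U,1)$. In this case let $\rho(A,U)$ be the number of earlier seeds of level at least $j$ that are active at $U$. Otherwise let $\rho(A,U)=0$. Put
\[
A_j=\bigcup\{B_{j-1}(U,7\rho(A,U))\mid U\text{ is a $P_j$-class meeting }A_{j+1}\}.
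\]
The recursion is on $N$, and for fixed $N$ it runs downward on $j$ for all seeds of level $N$ together. Say that a set \emph{splits} a ball if it meets the ball without containing it. Along the recursion we check the following for the seeds with level in $[j,N]$. In particular, the numbers $\rho(A,U)$ are finite.
\begin{itemize}
\item[(a$_j$)] At most $m_{j+1}+1$ of these seeds are active at any $P_j$-class $U$.
\item[(b$_j$)] For any $x$, the set $A_j$ splits $B_{j-1}(x,3)$ for at most $m_j$ of these seeds.
\end{itemize}

Take $x\in U$. If a seed $A$ of level greater than $j$ is active at $U$, then $A_{j+1}$ splits $B_j(x,3)$ by (3). The only seed of level $j$ that can be active at $U$ is $U$ itself. So (a$_N$) holds, and (b$_{j+1}$) implies (a$_j$).

Assume (a$_j$), and suppose that $A_j$ splits $B=B_{j-1}(x,3)$. Then $B_{j-1}(U,7\rho(A,U))$ splits $B$ for some $U$ meeting $A_{j+1}$, so
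\begin{equation}\label{eq:rank}
|d_{j-1}(x,U)-7\rho(A,U)|\le3.
\end{equation}
As $\rho(A,U)\le m_{j+1}$, conditions (1) and (4) show that $B\subset B_j(U,1)$ and that $U$ meets $B_{j-1}(x,k_j)$. Since $B\not\subset A_{j+1}$, the seed $A$ is active at $U$. By \eqref{eq:rank}, the pair $(x,U)$ determines $\rho(A,U)$, and hence $A$. Now (2) gives (b$_j$).

These bounds are independent of $N$, so they hold for all seeds of level at least $j$. We have $A_j\subset B_j(A_{j+1},2)$, and induction using (1) gives $A_1\subset B_i(A_{i+1},3)$ for $0\le i\le N$. Let $x,y$ be adjacent in $\G_i$. If $A$ has level greater than $i$, $x\in A_1$ and $y\notin A_1$, then $A_{i+1}$ splits $B_i(x,3)$. By (b$_{i+1}$), there are finitely many such $A$.

Let $(x,y)\in E_n$ if $x\in A_1\Leftrightarrow y\in A_1$ for all seeds $A$ of level at least $n$. These are increasing Borel equivalence relations. If $A$ is the seed of level $n$ containing $x$, then the $E_n$-class of $x$ lies in the finite set $A_1$, which lies in the $\G_n$-component of $x$. By the previous paragraph, every edge of $\bigcup_j\G_j$ belongs to $E_n$ for large $n$.
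\end{proof}

\subsection{The sublinearly Morse boundary}

From now on $G$ is a group with a finite symmetric generating set $S$ and word metric $d$. Put $|g|=d(1,g)$ and $a=|S|+1$, so that $|B(g,r)|\le a^r$. Paths are edge paths in the Cayley graph. A \emph{ray} is an isometric embedding $\NN\to G$, where $0\in\NN$. Rays $\alpha,\beta$ are \emph{equivalent} if $d(\alpha(t),\beta(t))=o(t)$. Every ray is equivalent to its tails, and $G$ acts on the equivalence classes by left multiplication.

A \emph{sublinear function} is a non-decreasing concave function $\kappa\colon[0,\infty)\to[1,\infty)$ with $\kappa(t)=o(t)$. We need only the following facts about $\partial_\kappa G$. For $\kappa\equiv1$, this $G$-set is the Morse boundary.

\begin{prop}[{\cite[Sections 3 and 4]{QRT}}]\label{prop:QRT}
The $G$-set $\partial_\kappa G$ is identified with an invariant set of equivalence classes of rays. Each of these classes contains a ray $\gamma$ from $1$ with the following property. For all $q,q'$ there is $m$ such that every point $z$ of every $(q,q')$-quasi-geodesic with endpoints on $\gamma$ satisfies $d(z,\gamma)\le m\kappa(|z|)$.
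\end{prop}

We use Busemann functions with the opposite of the usual sign.

\begin{defn}
The \emph{height function} of a ray $\gamma$ is the $1$-Lipschitz function $h(g)=\lim_{t\to\infty}(t-d(g,\gamma(t)))$. An \emph{$h$-ray} is a ray $\alpha$ equivalent to $\gamma$ with $h(\alpha(t))=h(\alpha(0))+t$ for all $t$.
\end{defn}

\begin{rem}\label{rem:hray}
The sequence defining $h(g)$ is integer-valued, non-decreasing and bounded, so it is constant from some $t_0$ on. A geodesic from $g$ to $\gamma(t_0)$ followed by the tail of $\gamma$ is then an $h$-ray. Thus an $h$-ray starts at every $g\in G$.
\end{rem}

\section{Geodesic rays to sublinearly Morse points}\label{sec:rays}

In this section we define $\partial_*G$ and study how equivalent rays approach one another. The next definition is a large-scale version of the description of Morse geodesics by detours due to Dru\c{t}u, Mozes and Sapir \cite{DMS}.

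\begin{defn}
A ray $\gamma$ is \emph{$(L,\e,T)$-narrow} if for every integer $t\ge T$, every path of length at most $Lt$ from $\gamma(0)$ to $\gamma(2t)$ meets $B(\gamma(t),\e t)$. It is \emph{narrow} if for all $L\ge1$ and $\e\in(0,1)$ it is $(L,\e,T)$-narrow for some $T$. Let $\partial_*G$ be the set of equivalence classes of narrow rays.
\end{defn}

A ray equivalent to a narrow ray is narrow, as one sees by adding segments of length $o(t)$ to the ends of a path.

\begin{lem}\label{lem:inclusion}
We have $\partial_\kappa G\subset\partial_*G$ for every sublinear function $\kappa$.
\end{lem}

\begin{proof}
Let $\gamma$ be as in Proposition \ref{prop:QRT}, fix $L$ and $\e$, and put $q=\lceil 4L/\e\rceil$. Suppose that a path of length at most $Lt$ from $1$ to $\gamma(2t)$ avoids $B=B(\gamma(t),\e t)$. Give weight $q$ to the edges with both ends in $B$ and weight $1$ to the others. Let $P$ be a path of least weight from $1$ to $\gamma(2t)$. Its subpath between any vertices $v,w$ has length at most $q\,d(v,w)$, so $P$ is a quasi-geodesic with constants depending only on $q$.

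The path $P$ has at most $Lt/q\le \e t/4$ edges in $B$, so its vertices are at distance at least $3\e t/4-1$ from $\gamma(t)$. On the other hand, $P$ has a vertex $z$ with $|z|=t$. From $d(z,\gamma)\le m\kappa(t)$ we get $d(z,\gamma(t))\le 2m\kappa(t)$. Since $m$ is independent of $t$, this bounds $t$.
\end{proof}

Lemma \ref{lem:capture} says that the bottlenecks of a narrow ray constrain all equivalent rays that start nearby.

\begin{lem}\label{lem:capture}
Let $\gamma$ be $(4,\e,T)$-narrow with $\e\le1/10$, and let $\beta$ be equivalent to $\gamma$. If $t\ge T$ is a positive integer and $d(\beta(0),\gamma(0))\le t/2$, then $\beta$ meets $B(\gamma(t),\e t)$.
\end{lem}

\begin{proof}
The conclusion holds for $2^nt$ when $n$ is large, so it suffices to deduce it for $t$ from the case of $2t$. Let $d(\beta(u),\gamma(2t))\le2\e t$. Join $\gamma(0)$ to $\beta(0)$ by a geodesic, follow $\beta$ to $\beta(u)$, and join $\beta(u)$ to $\gamma(2t)$ by a geodesic. Since $u\le 5t/2+2\e t$, this path has length at most $4t$, so it meets $B(\gamma(t),\e t)$. Its first and last pieces are too short to do so.
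\end{proof}

As in \cite{NV,Oya}, we represent a boundary point by its lexicographically least ray. Fix a linear order on $S$ and identify rays from $1$ with their labels in $S^\NN$.

\begin{prop}\label{prop:Borel}
Every $x\in\partial_*G$ contains a lexicographically least ray $\gamma_x$ from $1$. The set of these rays is Borel in $S^\NN$, and the action of $G$ on $\partial_*G$ is Borel for the resulting standard Borel structure.
\end{prop}

\begin{proof}
By Remark \ref{rem:hray}, $x$ contains a ray $\gamma$ from $1$. For $\e\le1/10$, choose $T_\e$ so that $\gamma$ is $(4,\e,T_\e)$-narrow. By Lemma \ref{lem:capture}, a ray $\beta$ from $1$ belongs to $x$ if and only if $d(\beta(t),\gamma(t))\le2\e t$ for all such $\e$ and all $t\ge T_\e$. Hence the rays from $1$ in $x$ form a compact set, which has a least element.

Narrowness and equivalence are Borel conditions. By \cite[Theorem 28.8]{Kec}, this compact set depends in a Borel way on $\gamma$, and therefore so does its least element. So $\{\gamma_x\mid x\in\partial_*G\}$ is Borel. Each $g\in G$ acts by a map with Borel graph.
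\end{proof}

\begin{rem}
We give $\partial_\kappa G$ the Borel structure inherited from $\partial_*G$. These Borel sets are also Borel for the metrizable topology of \cite{QRT}. Indeed, if $x_n\to x$ in that topology, then by its definition every limit of rays from $1$ in $x_n$ belongs to $x$. So the compact set in the proof above is upper semicontinuous in $x$.
\end{rem}

\subsection{Notation}

For the rest of the paper, put $X=\partial_*G$ and
\[
K=64^{2000},\qquad \e=\frac1{1000K}.
\]
Fix an integer $T\ge1/\e$ and consider the Borel set
\[
\Omega=\Omega_T=\{x\in X\mid \gamma_x\text{ is $(4,\e,T)$-narrow}\}.
\]
The sets $\Omega_T$ increase to $X$. Define $d(x,y)=\inf\{|g|\mid gx=y\}\in\NN\cup\{\infty\}$ on $X$, and put $N_s=\{x\mid d(x,\Omega)\le s\}$. For $t\in\NN$, let $x\cdot t=\gamma_x(t)^{-1}x$.

Geometric arguments take place in $G$, relative to a point $\xi\in X$. The map $\pi(g)=g^{-1}\xi$ sends $B(g,r)$ onto $B(\pi(g),r)$, and we call $g$ a \emph{lift} of $\pi(g)$. The set $\tN_s=\pi^{-1}(N_s)$ is the $s$-neighborhood of $\pi^{-1}(\Omega)$. The ray $\gamma_g=g\gamma_{\pi(g)}$ starts at $g$, belongs to $\xi$, and satisfies $\pi(\gamma_g(t))=\pi(g)\cdot t$. We write $h_g$ for its height function. These objects are Borel in $\xi$ and equivariant in $(\xi,g)$. Throughout, $s$ denotes an integer with $s\ge T$.

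\subsection{Contraction}

Rays in $\xi$ approach each other after passing near $\pi^{-1}(\Omega)$.

\begin{lem}\label{lem:contract}
Let $\alpha,\beta\in\xi$ satisfy $\alpha(0)\in\tN_s$ and $d(\alpha(0),\beta(0))\le s$, and let $\tau\ge6s$ be an integer.
\begin{itemize}
\item[(a)] The ray $\beta$ meets $B(\alpha(\tau),8\e\tau)$.
\item[(b)] If some $1$-Lipschitz function $f$ satisfies $f(\alpha(t))=f(\beta(t))=t$ for all $t$, then $d(\alpha(\tau),\beta(\tau))\le16\e\tau$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $y\in\pi^{-1}(\Omega)$ within $s$ of $\alpha(0)$. By Lemma \ref{lem:capture}, both rays meet $B(\gamma_y(t),\e t)$ for every $t\ge4s$. Let $\alpha(u_t)$ lie in this ball. Then $|u_t-t|\le s+\e t$, and $u_{t+1}-u_t\le4\e t$ because $\e t\ge1$. As $u_{4s}\le6s$, there is a largest $t\ge4s$ with $u_t\le\tau$. For this $t$ we have $d(\alpha(\tau),\gamma_y(t))\le5\e t$, so $\beta$ passes within $6\e t$ of $\alpha(\tau)$. Also $(1-\e)t\le\tau+s$, so $t\le4\tau/3$. This proves (a). In (b), if $d(\beta(\tau'),\alpha(\tau))\le8\e\tau$, then $|\tau'-\tau|\le8\e\tau$.
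\end{proof}

\begin{defn}\label{def:reach}
A ray $\alpha\in\xi$ \emph{reaches $p\in G$ at scale $s$} if $\alpha([0,u])\subset\tN_s$ and $d(\alpha(u),p)\le s$ for some $u\in\NN$. A point $g\in G$ reaches $p$ at scale $s$ if $\gamma_g$ does.
\end{defn}

The choice of ray affects the scale only by a constant factor.

\begin{lem}\label{lem:change}
Let $\alpha,\beta\in\xi$ start at the same point. If $\alpha$ reaches $p$ at scale $s$, then $\beta$ reaches $p$ at scale $14s$.
\end{lem}

\begin{proof}
Let $u$ be as in Definition \ref{def:reach}. Apply Lemma \ref{lem:contract}(b) repeatedly to tails of the two rays, with $f$ equal to $d(\alpha(0),\cdot)$ minus a constant. This gives $d(\alpha(6si),\beta(6si))\le s$ whenever $6si\le u$. Hence $d(\alpha(t),\beta(t))\le13s$ for all $t\le u$.
\end{proof}

Lemma \ref{lem:merge} joins $K$ bottlenecks at a cost that does not depend on $K$.

\begin{lem}\label{lem:merge}
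Let $h$ be the height function of a ray in $\xi$, and let $\alpha_0,\dots,\alpha_n$ be $h$-rays with $1\le n\le K$. Suppose that $\alpha_{i-1}$ and $\alpha_i$ both reach $p_i$ at scale $s$, for $1\le i\le n$. If $p\in\{p_1,\dots,p_n\}$ maximizes $h$, then every $\alpha_i$ reaches $p$ at scale $64s$.
\end{lem}

\begin{proof}
In this proof, $\alpha_i(t)$ denotes the point of $\alpha_i$ at height $t$, when there is one. Put $r=6s$ and $e_i=h(p_i)+s$. Both $\alpha_{i-1}$ and $\alpha_i$ stay in $\tN_{3s}$ up to height $e_i$, and at that height they are within $3s$ of $p_i$. Put $t^*=h(p)+s+6r$. We prove by induction on $t\le t^*$ that
\begin{itemize}
\item[(i)] $d(\alpha_{i-1}(t),\alpha_i(t))\le r/K$ whenever $t\ge e_i+6r$;
\item[(ii)] $\alpha_i(t)\in\tN_{8r}$ whenever $\alpha_i(t)$ is defined.
\end{itemize}
Both statements are vacuous for small $t$.

For (i), if $t\le e_i+54r$, apply Lemma \ref{lem:contract}(b) at scale $r$ to the tails from height $e_i$. Otherwise, the induction hypothesis lets us apply it at scale $8r$ to the tails from height $t-48r$. In both cases the distance is at most $864\e r\le r/K$.

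For (ii), call the pair $(\alpha_{j-1},\alpha_j)$ \emph{open} if $t\le e_j+6r$. A ray in an open pair is in $\tN_{7r}$ at height $t$, if it is defined there. The pair belonging to $p$ is open. Move along the sequence from $\alpha_i$ toward this pair, and stop at the first ray $\alpha_j$ that belongs to an open pair. Statement (i) applies to all pairs passed on the way. So $\alpha_j(t)$ is defined and lies within $r$ of $\alpha_i(t)$, which proves (ii).

At height $t^*$, statement (i) applies to all pairs. Hence $d(\alpha_i(t^*),p)\le r+6r+3s\le64s$ for every $i$. Together with (ii), this proves the lemma.
\end{proof}

Iteration gives the main estimate.

\begin{prop}\label{prop:chain}
Let $h$ be the height function of a ray in $\xi$, let $\lambda\ge T$ be an integer, and let $1\le n\le\lambda^{1000}$. Suppose that $z_{i-1},z_i\in G$ both reach $p_i$ at scale $s$, for $1\le i\le n$. If $p\in\{p_1,\dots,p_n\}$ maximizes $h$, then $z_0$ and $z_n$ reach $p$ at scale $\lambda s$.
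\end{prop}

\begin{proof}
Choose $h$-rays $\alpha_i$ from $z_i$. By Lemma \ref{lem:change}, $\alpha_{i-1}$ and $\alpha_i$ reach $p_i$ at scale $14s$. We claim that if $n\le K^j$, then $\alpha_0$ and $\alpha_n$ reach $p$ at scale $14\cdot64^js$. This follows by induction on $j$: divide the sequence into at most $K$ blocks of length at most $K^{j-1}$, and apply Lemma \ref{lem:merge} to the rays at the ends of the blocks and to a highest point $p_i$ of each block.

Take the least $j$ with $K^j\ge\lambda^{1000}$, so that $64^j\le64\sqrt\lambda$. By Lemma \ref{lem:change} again, $z_0$ and $z_n$ reach $p$ at scale $14^2\cdot64^js\le\lambda s$.
\end{proof}

An \emph{$s$-chain} is a finite sequence in $\tN_s$ whose consecutive terms are within distance $s$. Two consecutive terms both reach either one of them at scale $s$, with $u=0$. This gives the following special case.

\begin{cor}\label{cor:chain}
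Let $h$ and $\lambda$ be as above. Let $Z\subset\tN_s$ be a finite set, any two points of which are joined by an $s$-chain in $Z$ with at most $\lambda^{1000}$ steps. If $p$ maximizes $h$ on $Z$, then every point of $Z$ reaches $p$ at scale $\lambda s$.
\end{cor}

\section{Proof of main theorem}\label{sec:main}

We verify the conditions of Proposition \ref{prop:criterion} on $\Omega$ in three steps. First we construct almost invariant measures. We then use them to average the height functions of the different rays in $\xi$, which lets us apply ball carving at constant height. Finally we alternate the resulting map with motion along rays.

The first step applies the averaging argument of Kaimanovich \cite{Kai} to sets provided by Corollary \ref{cor:chain}.

\begin{lem}\label{lem:Reiter}
For every $s\ge T$ and $\delta>0$, there are finitely supported probability measures $\mu_g=\mu_g^\xi$ on $G$, for $\xi\in X$ and $g\in\tN_s$, with the following properties. They are Borel in $\xi$, they satisfy $\mu^{v\xi}_{vg}=v\mu^\xi_g$ for $v\in G$, and $\|\mu_g-\mu_{g'}\|_1\le\delta$ whenever $d(g,g')\le s$.
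\end{lem}

\begin{proof}
Take a large integer $\lambda$ and put $k=\lambda^2$. Let $C_i(g)$ be the set of endpoints of $s$-chains from $g$ with at most $i$ steps. Let $\Phi(z)$ be a point of $C_k(z)$ maximizing $h_z$. We break ties by making $z^{-1}\Phi(z)$ least in a fixed enumeration of $G$. Put $Y_i(g)=\Phi(C_i(g))$.

If $z\in C_k(g)$, then $g\in C_k(z)$, so $\gamma_g$ passes within $\lambda s$ of $\Phi(z)$ by Corollary \ref{cor:chain}. Moreover, $d(g,\Phi(z))\le2ks$. Therefore
\[
|Y_k(g)|\le V:=(2ks+\lambda s+1)a^{\lambda s}.
\]
Let $\nu_A$ denote the uniform measure on a finite set $A$, and put $\mu_g=\frac1{k-1}\sum_{i=1}^{k-1}\nu_{Y_i(g)}$. If $A\subset A'$, then $\|\nu_A-\nu_{A'}\|_1\le2\log(|A'|/|A|)$. When $d(g,g')\le s$, we have $Y_{i-1}(g)\subset Y_i(g')\subset Y_{i+1}(g)$, and so
\[
\|\mu_g-\mu_{g'}\|_1\le\frac4{k-1}\sum_{i=1}^{k-1}\log\frac{|Y_{i+1}(g)|}{|Y_{i-1}(g)|}\le\frac{8\log V}{\lambda^2-1}.
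\]
The right side tends to $0$ as $\lambda\to\infty$.
\end{proof}

The second step collapses the exponentially many points of a ball in $N_s$ to polynomially many.

\begin{prop}\label{prop:collapse}
There is $s_*\ge T$ such that for every integer $s\ge s_*$ there is a Borel map $Q_s\colon N_s\to N_s$ with $d(x,Q_s(x))\le10s^2$ for all $x$, which takes at most $s^{12}$ values on each set of diameter at most $s$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:Reiter} with $\delta=s^{-15}$. For $g,g'\in\tN_s$ with $d(g,g')\le s$, put
\[
b(g,g')=\sum_{v\in G}\frac{\mu_g(v)+\mu_{g'}(v)}2\,\big(h_v(g')-h_v(g)\big).
\]
Then $b(g',g)=-b(g,g')$ and $|b(g,g')|\le s$. By equivariance, $b(g,g')$ is a Borel function of $\pi(g)$ and $g^{-1}g'$ alone. Let $I=s^{-7}\ZZ\cap[-2s,2s]$. Define a Borel graph $\HH$ on $N_s\times I$ by joining $(\pi(g),\theta)$ to $(\pi(g'),\theta')$ whenever $g,g'$ are as above and
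\[
|\theta'-\theta-b(g,g')|\le s^{-7}.
\]

We claim that if $(x,\theta)$ and $(x',\theta')$ are joined by an $\HH$-path of length $n\le s^7$, then $d(x,x')\le10s^2$. Lift the path to an $s$-chain $g_0,\dots,g_n$, and let $\theta_0,\dots,\theta_n$ be its second coordinates. The function $f=\sum_v\mu_{g_0}(v)h_v$ is $1$-Lipschitz. Since $\|\mu_{g_i}-\mu_{g_0}\|_1\le s^{-8}$, the number $b(g_{i-1},g_i)$ is within $s^{-7}$ of $f(g_i)-f(g_{i-1})$. Summing, we get
\[
|f(g_i)-f(g_0)|\le|\theta_i-\theta_0|+2\le5s\qquad(0\le i\le n).
\]
By Corollary \ref{cor:chain} with $\lambda=s$, there is a term $p$ of the chain that every term $z$ reaches at scale $s^2$. Let $d(\gamma_z(u),p)\le s^2$, and suppose that $u\ge6s$. For each $v$, Lemma \ref{lem:contract}(b) compares $\gamma_z$ with an $h_v$-ray from $z$ and gives $h_v(\gamma_z(u))-h_v(z)\ge(1-16\e)u$. Hence
\[
u/2\le f(\gamma_z(u))-f(z)\le s^2+10s\le2s^2.
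\]
So $u\le4s^2$ in any case, and $d(z,p)\le5s^2$. This proves the claim.

By the claim, an $\HH$-ball of radius $s^7$ has at most $(4s^8+1)a^{10s^2}$ points. For large $s$, Lemma \ref{lem:carving} therefore applies with $c=s^3$ and gives a map $Q$. Let $Q_s(x)$ be the first coordinate of $Q(x,0)$. The claim also gives $d(x,Q_s(x))\le10s^2$. Finally, let $A\subset N_s$ have diameter at most $s$, and fix $x\in A$. Every point of $A\times\{0\}$ is within $\HH$-distance $1$ of $\{x\}\times I$. Thus $|Q_s(A)|\le c|I|\le s^{12}$.
\end{proof}

We next define the graphs to which Proposition \ref{prop:criterion} will be applied.

\begin{defn}
For integers $r\ge T$ and $D\ge0$, let $\G(r,D)$ be the following graph on $\Omega$. Distinct points $x_1,x_2$ are adjacent if there are $p\in X$ and $u_1,u_2\le D$ such that, for $i=1,2$,
\[
x_i\cdot t\in N_r\text{ for all }t\le u_i\qquad\text{and}\qquad d(x_i\cdot u_i,p)\le r.
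\]
\end{defn}

This graph is Borel and locally finite, it increases with $r$ and $D$, and it contains all pairs of distinct points of $\Omega$ at distance at most $r$. Its edges lift: given any lift of $x_1$, there are lifts of $p$ and $x_2$ such that the lifts of $x_1$ and $x_2$ both reach the lift of $p$ at scale $r$ and lie within $D+r$ of it.

The third step is Proposition \ref{prop:step}. Its point is that the number of values in (2) is much smaller than the radius.

\begin{prop}\label{prop:step}
Let $r\ge s_*$ be a power of $2$, let $D\in\NN$, and put $k=r^{999}$. There are $D'\ge D$ and a Borel map $\Psi\colon\Omega\to X$ such that
\begin{itemize}
\item[(1)] distinct points at distance at most $k$ in $\G(r,D)$ are adjacent in $\G(r^{11},D')$;
\item[(2)] $\Psi$ takes at most $r^{61}$ values on each ball of radius $k$ in $\G(r,D)$;
\item[(3)] distinct points with the same image under $\Psi$ are adjacent in $\G(r^{11},D')$.
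\end{itemize}
\end{prop}

\begin{proof}
Put $s=2r^2$, $W=32s^2$, $W^*=128W\le r^5$, and $U=(4k+1)(D+r)+r^2$.

\medskip\noindent\emph{A common bottleneck.}
Consider a ball of radius $k$ in $\G(r,D)$, and let $\xi$ be its center. Lift a spanning tree of the ball of diameter at most $2k$, edge by edge, and let $Z\subset G$ be the set of lifted vertices. Each edge carries a point of $G$ that both of its ends reach at scale $r$. Among these points choose one, $p$, that maximizes a fixed height function of a ray in $\xi$. If $Z$ is a single point, let $p$ be that point. Proposition \ref{prop:chain} with $\lambda=r$, applied to paths in the tree ending with the edge that carries $p$, gives for every $z\in Z$ a time $u_z$ with
\begin{equation}\label{eq:common}
\gamma_z([0,u_z])\subset\tN_{s/2},\qquad d(\gamma_z(u_z),p)\le s/2,\qquad u_z\le U.
\end{equation}
The last inequality holds because $u_z\le d(z,p)+r^2$. In particular, (1) holds as soon as $D'\ge U$.

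\medskip\noindent\emph{Definition of $\Psi$.}
A \emph{state} is a pair $(x,w)$ with $x\in X$ and $w\in\{s,2s,4s,\dots,W\}$. It is \emph{alive} if $x\in N_w$, and \emph{dead} otherwise. Define
\[
F(x,w)=\begin{cases}
(x\cdot 6w,\ w/2)&\text{if $(x,w)$ is alive and }w>s,\\
(Q_s(x),\ W)&\text{if $(x,w)$ is alive and }w=s,\\
(x,w)&\text{if $(x,w)$ is dead.}
\end{cases}
\]
This Borel map moves first coordinates by at most $6W$, so it is bounded-to-one. Put $\ell=2(U+50W)+2$, and let $M$ be given by Lemma \ref{lem:marker}. For $x\in\Omega$, take the least $i\ge\ell$ with $F^i(x,s)\in M$. Then $i\le3\ell$. Let $\omega(x)$ be the first coordinate of this state. We will see that $\omega(x)\in N_{W^*}$, and we put
\[
\Psi(x)=Q_{W^*}(\omega(x)).
\]

\medskip\noindent\emph{Tracking.}
Let $z$ be a lift of $x\in\Omega$. Lift the orbit of $(x,s)$ to a sequence $(g_i,w_i)$ with $g_0=z$. In the three cases of the definition of $F$, we take $g_{i+1}=\gamma_{g_i}(6w_i)$, a lift $g_{i+1}$ within $10s^2$ of $g_i$, and $g_{i+1}=g_i$, respectively. Say that a ray $\beta\in\xi$ \emph{tracks state $i$ at time $t$} if $d(\beta(t),g_i)\le w_i/2$. If state $i$ is alive, then the following hold.
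\begin{itemize}
\item[(T1)] If $w_i>s$ and $d(\beta(t),g_i)\le w_i$, then $\beta$ tracks state $i+1$ at a time in $[t+4w_i,t+8w_i]$.
\item[(T2)] If $w_i=s$ and $\beta$ tracks state $i$ at time $t$, then it tracks state $i+1$ at time $t$.
\end{itemize}
For (T1), apply Lemma \ref{lem:contract}(a) at scale $w_i$ to $\gamma_{g_i}$ and the tail of $\beta$, with $\tau=6w_i$. For (T2), note that $s/2+10s^2\le W/2$.

Consequently $\gamma_z$ tracks all the states, at times $0=t_0\le t_1\le\cdots$, which we keep constant from the first dead state on. We have $t_{i+1}-t_i\le8W$. Up to and including the first dead state, we also have $t_i\ge\lfloor i/2\rfloor$. Between consecutive states with $w_i=W$, the time increases by at most $16W$.

If state $i$ is alive, then $\gamma_z([t_i,t_{i+1}])\subset\tN_{10W}$. Hence $\gamma_z([0,t_i])\subset\tN_{10W}$ for all $i$, and $\omega(x)\in N_{11W}\subset N_{W^*}$. For the index $i$ defining $\omega(x)$, we have $t_i\le24\ell W$ and
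\[
d(x\cdot t_i,\Psi(x))\le W/2+10(W^*)^2\le r^{11}.
\]
So (1) and (3) hold with $D'=24\ell W$.

\medskip\noindent\emph{Counting.}
Let $Z$ and $p$ be as in \eqref{eq:common}. For each $z\in Z$ there are two cases.

Suppose first that some state $i$ with $t_i\le u_z+50W$ is dead, and take the first such $i$. Then $i\le\ell$, so $\omega(\pi(z))=\pi(g_i)$. By \eqref{eq:common}, a state tracked by $\gamma_z$ at a time at most $u_z$ is alive. Thus $t_i>u_z$, and $d(g_i,p)\le51W$. The points $\omega(\pi(z))$ arising in this case form a set of diameter at most $W^*$. They give at most $(W^*)^{12}\le r^{60}$ values of $\Psi$.

Suppose now that all states with $t_i\le u_z+50W$ are alive. Since $w_1=W$ and $t_1=0$, there is $i$ with $w_i=W$ and $u_z+W\le t_i\le u_z+17W$. Apply Lemma \ref{lem:contract}(a) at scale $s$ to the tail of $\gamma_z$ from $u_z$ and to $\gamma_p$, with $\tau=t_i-u_z$. We obtain $t$ with $d(\gamma_p(t),\gamma_z(t_i))\le W/2$. Then $t\le18W$ and $d(\gamma_p(t),g_i)\le W$.

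Let $j$ be the first index after $i$ with $w_j=s$. States $i,\dots,j$ are alive, because their times are at most $u_z+33W$. By (T1), $\gamma_p$ tracks state $j$ at a time at most $34W$. So $\pi(g_j)$ lies in one of the sets
\[
N_s\cap B\big(\pi(\gamma_p(t')),s/2\big),\qquad 0\le t'\le34W.
\]
By Proposition \ref{prop:collapse}, the state $F^{j+1}(\pi(z),s)$ belongs to a set $\Sigma$ of at most $(34W+1)s^{12}$ states, which does not depend on $z$. Since $j+1\le\ell$, the state defining $\omega(\pi(z))$ belongs to $M\cap\{F^n(\sigma)\mid 0\le n\le3\ell\}$ for some $\sigma\in\Sigma$. For each $\sigma$, this set has at most three elements by Lemma \ref{lem:marker}.

Altogether $|\Psi(\pi(Z))|\le r^{60}+3(34W+1)s^{12}\le r^{61}$, which proves (2).
\end{proof}

\begin{thm}\label{thm:general}
For any finitely generated group $G$, the action of $G$ on $\partial_*G$ is hyperfinite.
\end{thm}

\begin{proof}
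By Proposition \ref{prop:JKL}, it suffices to treat the restriction of the orbit equivalence relation to $\Omega=\Omega_T$ for each $T\ge1/\e$. Choose a power of two $r_0\ge s_*$, and put $D_0=0$ and $r_{j+1}=r_j^{11}$. Applying Proposition \ref{prop:step} to $(r_j,D_j)$ gives $D_{j+1}$ and a map $\Psi_{j+1}$. The graphs $\G_j=\G(r_j,D_j)$ increase, and their union generates the orbit equivalence relation on $\Omega$.

For $j\ge1$, let the classes of $P_j$ be the fibers of $\Psi_j$, and put $k_j=r_{j-1}^{999}$ and $m_j=r_{j-1}^{61}$. Conditions (1)--(3) of Proposition \ref{prop:criterion} are the conclusions of Proposition \ref{prop:step}. Condition (4) holds because $m_{j+1}=r_{j-1}^{671}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:inclusion}, $\partial_\kappa G$ is an invariant subset of $\partial_*G$. Restrict to it the finite Borel equivalence relations given by Theorem \ref{thm:general}. The Morse boundary is the case $\kappa\equiv1$.
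\end{proof}

\section{Application to amenability}\label{sec:appl}

Corollary \ref{cor:main} follows from the next statement and Lemma \ref{lem:inclusion}.

\begin{thm}
If a subgroup $H$ of $G$ preserves a Borel probability measure $\nu$ on $\partial_*G$, then $H$ is amenable.
\end{thm}

\begin{proof}
Let $A\subset H$ be finite and $\delta>0$. Choose $T$ with $\nu(\Omega_T)>1-\delta$, and $s\ge T$ with $A\subset B(1,s)$. With the measures of Lemma \ref{lem:Reiter}, put $m^\xi=\mu_1^\xi$ for $\xi\in N_s$. For other $\xi$, let $m^\xi$ be the point mass at $1$. If $g\in A$ and both $\xi$ and $g^{-1}\xi$ lie in $N_s$, then
\[
\|m^\xi-g\,m^{g^{-1}\xi}\|_1=\|\mu_1^\xi-\mu_g^\xi\|_1\le\delta.
\]
For each $g\in A$, the remaining points $\xi$ have measure at most $2\delta$. By invariance of $\nu$, the probability measure $m=\int m^\xi\,d\nu(\xi)$ on $G$ satisfies $\|m-gm\|_1\le5\delta$ for all $g\in A$. Pushing $m$ forward by an $H$-equivariant map $G\to H$ gives Reiter's condition for $H$.
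\end{proof}

\end{document}
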